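# Elastic Scattering by Typical Self-Similar Fractals: Exact Decay and Multifractality of the Diffraction Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-momentum diffraction spectrum of a deterministic fractal, generated by translations and a contraction by an integer factor, is determined for almost every choice of the translations. The height of the strongest peaks, the volume occupied by weaker peaks, and all positive moments of the intensity obey power laws. Every exponent is expressed through one pressure function, and the moments freeze at a finite order. In particular, the Fourier dimension and the entire Fourier spectrum of these self-similar measures are found exactly. The same laws hold along almost every line through the origin in the diffraction patterns of the Sierpinski carpet and the Vicsek fractal.

## I. INTRODUCTION

When multiple scattering is negligible, a diffraction experiment measures the squared Fourier transform of a density. For fractals built by dilations and translations, this intensity is a product with one factor for each length scale [1,2]. Hamburger-Lidar [1] showed that it obeys a recursion relation, whatever the probe. By evaluating the prefactor of the recursion at zero momentum transfer, he obtained an approximate self-affinity, with one exponent fixed by the fractal dimension $D$.

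Later work has dealt with averages of the intensity and with bounds on it. The decay $q^{-D}$ of the mean is well understood [3,4], and Fan and Lau [5] expressed the higher moments of periodic products through a pressure. This covers integer translations, for which the peaks in general do not decay. For other translations the central quantity is the *Fourier dimension*, the supremum of the exponents $\gamma$ with $I(q)=O(|q|^{-\gamma})$.

Using the method of Erdős and Kahane [6], Shmerkin and Solomyak [7] proved that the Fourier dimension is positive for a fixed contraction ratio and typical translations. Their argument does not identify its value. Baker and Banaji [8] showed that, for the maps $x/10$, $(x+1)/10$, $(x+a)/10$, the decay can be arbitrarily slow for topologically generic $a$. Explicit lower bounds are known for special contraction ratios [9] and for systems with rapidly mixing rotations [10]. Exact values are known for random cascades [11], where fresh randomness enters at every scale. For a fixed contraction ratio and typical translations, no formula for the exponent appears to have been given.

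The present paper supplies this formula when the contraction ratio is $1/b$, with $b$ an integer. In $d$ dimensions the Fourier dimension equals

$$\gamma=\max_{t>0}\frac{-d-P(t)}{t},\tag{1.1}$$

where $P$ is the pressure defined in Sec. II. The large deviations and the moments of the intensity are determined as well.

The upper bounds on the intensity follow by averaging over parameters, much as in the work of Fraser and de Orellana [12] on projections. The new part is the matching lower bounds, which show that almost every individual scatterer really has peaks of the predicted height and abundance. Section II states the result and Sec. III illustrates it. Sections IV and V prepare the proof, which is completed in Sec. VI. Consequences are drawn in Secs. VII and VIII.

## II. FOURIER-TRANSFORM RELATIONS FOR ITERATED FRACTALS

### A. Generation of the Scatterer

Fix integers $b\ge2$ and $1\le d<k$. Let $V\subset\mathbb Z^k$ be a finite set not contained in a hyperplane, carrying positive weights $p_v$ of sum 1. For a real $k\times d$ matrix $A$, let $\mu_A$ be the self-similar probability measure on $\mathbb R^d$ generated by the maps $x\mapsto(x+A^Tv)/b$ with these weights. Put

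$$m(x)=\sum_{v\in V}p_ve^{2\pi i v\cdot x},\qquad u=|m|^2,\qquad U_n(x)=\prod_{j=0}^{n-1}u(b^jx).$$

The function $u$ is $\mathbb Z^k$-periodic, with $0\le u\le1=u(0)$. Apart from the form factor of the probe, the intensity is

$$I_A(q)=|\hat\mu_A(q)|^2=S(Aq),\qquad S(x)=\prod_{j\ge1}u(b^{-j}x),$$

and the recursion relation reads

$$S(b^nx)=U_n(x)S(x).\tag{2.1}$$

Two cases are of special interest.

1. *Free translations.* If $V=\{0,e_1,\dots,e_k\}$, the rows of $A$ are arbitrary translations in $\mathbb R^d$. These are the deterministic fractals of Ref. [1] with contraction $1/b$, now with arbitrary weights.
2. *Sections.* If $V$ generates a given fractal in $\mathbb R^k$, then $I_A$ is its diffraction pattern restricted to a subspace, and $\mu_A$ is a projection of the fractal.

### B. Zeros of the Generator

Let $\zeta_i$ be the largest fraction, over $y\in\mathbb R^k$, of the points $b^{-i}(y+z)$, $z\in\{0,\dots,b^i-1\}^k$, at which $m$ vanishes. It will be assumed that

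$$\sum_{i\ge1}\zeta_i<1.\tag{2.2}$$

*For free translations this always holds.* Each grid line in the $x_1$ direction contains at most one zero, so $\zeta_1\le1/b$. Next fix $x_3,\dots,x_k$ and write $m=m_0+p_{e_1}e^{2\pi ix_1}+p_{e_2}e^{2\pi ix_2}$. If $m_0\neq0$, there are at most two zeros, since two circles with different centers meet at most twice. The case $m_0=0$ occurs for a fraction at most $b^{-i}$ of the fixed coordinates, and then a fraction at most $b^{-i}$ of the pairs $(x_1,x_2)$ are zeros. Thus $\zeta_i\le3b^{-2i}$, and the sum in (2.2) is at most $1/2+1/4$.

*It also holds for the Sierpinski carpet and the Vicsek fractal* with equal weights. Here $b=3$, $k=2$ and, after centering,

$$8m=(1+2\cos2\pi x_1)(1+2\cos2\pi x_2)-1,\qquad 5m=1+4\cos2\pi x_1\cos2\pi x_2,$$

respectively. In both cases the zeros solve $\phi(x_1)\phi(x_2)=\text{const}\ne0$, where $\phi$ takes each value at most twice per period. Hence $\zeta_i\le2\cdot3^{-i}$. On a $3\times3$ grid, two rows with two zeros each share a column, and so have their zeros in the same two columns. Three such rows would put three zeros in one column, which is impossible. Thus $\zeta_1\le5/9$, and the sum is at most $8/9$.

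### C. The Scaling Law

For $t>0$ define the pressure

$$P(t)=\lim_{n\to\infty}\frac1n\log_b\int_{[0,1]^k}U_n(x)^t\,dx.\tag{2.3}$$

Section IV B shows that the limit exists and that $P$ is convex and nonincreasing, with $P(0+)=0$ and $P(\infty)=-k$. Since $k>d$, the maximum in (1.1) is positive and is attained at some $t_c\in(0,\infty)$. Set

$$f(\alpha)=d+\inf_{t>0}\,[P(t)+t\alpha],\qquad 
\tau(t)=\begin{cases}d+P(t),&t\le t_c,\\ -\gamma t,&t\ge t_c.\end{cases}$$

Below, $|\cdot|$ denotes the Lebesgue measure of a set, or its cardinality if it is finite.

**Theorem.** *Assume (2.2). For almost every $A$ the following hold as $R\to\infty$, for every nonempty bounded open $\Omega\subset\mathbb R^d$ with $0\notin\overline\Omega$:*

$$\sup_{q\in R\Omega}I_A(q)=R^{-\gamma+o(1)},\tag{2.4}$$

$$\big|\{q\in R\Omega:I_A(q)\ge R^{-\alpha}\}\big|=R^{f(\alpha)+o(1)}\qquad\text{for all }\alpha>\gamma,\tag{2.5}$$

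$$\int_{R\Omega}I_A(q)^t\,dq=R^{\tau(t)+o(1)}\qquad\text{for all }t>0.\tag{2.6}$$

*In particular, the Fourier dimension of $\mu_A$ is $\gamma$.*

Here the Fourier dimension is not truncated at $d$. With the truncated convention it is $\min(d,\gamma)$.

## III. INTRODUCTORY EXAMPLE: THREE MAPS ON THE LINE

Consider the maps $x/b$, $(x+1)/b$, $(x+a)/b$, for which $k=2$ and $d=1$. By (2.1),

$$I(b^n\eta)=I(\eta)\,U_n(\eta,a\eta).$$

The spectrum therefore samples a fixed function on the two-dimensional torus along a line of slope $a$.

The following count is heuristic and is not used in the proof. One expects $U_n\ge b^{-\alpha n}$ on about $b^{n[1+f(\alpha)]}$ squares of side $b^{-n}$. A line meets a fraction $b^{-n}$ of all squares, and so should meet about $b^{nf(\alpha)}$ bright ones. Such squares should cease to be met when $f(\alpha)$ becomes negative, which happens at $\alpha=\gamma$.

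There are two obstacles to a proof. First, $u$ has zeros, so a single bad factor can destroy a peak. Second, all the lines pass through the origin, whereas the classical slicing theorems [13] concern typical *translates* of a line. The next two sections remove these obstacles in turn.

## IV. CANTOR SETS OF HIGH INTENSITY

A word $w$ of length $n$ is a string of letters $w_j\in\{0,\dots,b-1\}^k$. For $y\in[0,1]^k$ write $wy=\sum_{j=1}^nb^{-j}w_j+b^{-n}y$, and let $[w]$ be the closed cube formed by these points. The functions $u_w(y)=U_n(wy)$ satisfy

$$u_{ww'}(y)=u_w(w'y)\,u_{w'}(y).\tag{4.1}$$

Throughout, $C$ and $c$ denote positive constants that do not depend on $n$.

### A. Avoiding the Zeros

**Lemma 1.** *Let $w$ be a word and let $J$ be sufficiently large. For every $y\in[0,1]^k$ there is a word $\lambda$ of length $J$ with $u_{w\lambda}(y)>0$. Moreover, there is $c>0$ such that, for every sufficiently long word $w'$, one can choose $\lambda$ with $u_{w\lambda}\ge c$ on $[w']$.*

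To prove this, let $w$ have length $l$ and choose $\lambda$ uniformly at random. The factors of $u_{w\lambda}(y)$ are $u(b^{-i}(y+z))$, $1\le i\le l+J$, where $z$ is the integer vector written by the last $i$ letters.

For $i\le J$ the vector $z$ is uniform modulo $b^i$, so the factor vanishes with probability at most $\zeta_i$. For $i>J$ it is uniform on a fraction at least $b^{-kl}$ of the residues, so the probability is at most $b^{kl}\zeta_i$. By (2.2), these probabilities have sum less than 1 for large $J$.

The continuous function $\max_\lambda u_{w\lambda}$ thus has a positive minimum. Uniform continuity gives the second assertion. ∎

### B. The Pressure

Let $Z_n(t)=\sum_w\max_yu_w(y)^t$, the sum being over words of length $n$.

**Lemma 2.** *For each $t_0>0$ there are $K$ and $C$ such that, for all $n$ and all $t\ge t_0$,*

$$Z_n(t)\le C\,2^t\sum_{w,e}\ \min_{[e]}u_w^{\,t},\tag{4.2}$$

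*where $w$ and $e$ run over the words of lengths $n$ and $K$.*

The proof uses Peetre's maximal function [14]. The function $\Phi(x)=U_n(b^{-n}x)$ has its frequencies in a fixed ball, so $\Phi=\Phi*\psi$ for a fixed Schwartz function $\psi$. Put $M=(k+1)/t_0$. Let $x_w$ maximize $\Phi$ on the unit cube $b^n[w]$, and let $x_w^*$ maximize $\Phi(x)(1+|x-x_w|)^{-M}$ on $\mathbb R^k$. Then

$$\Phi(x_w)\le\Phi(x_w^*)(1+|x_w^*-x_w|)^{-M},\qquad \Phi(x)\le\Phi(x_w^*)(1+|x-x_w^*|)^{M}\quad\text{for all }x.$$

The second inequality and $\nabla\Phi=\Phi*\nabla\psi$ give $|\nabla\Phi|\le C\Phi(x_w^*)$ within distance 1 of $x_w^*$. For a fixed large $K$, therefore, $\Phi\ge\Phi(x_w^*)/2$ on a grid cube of side $b^{-K}$ containing $x_w^*$. Modulo $b^n\mathbb Z^k$, this cube is $b^n[w'e]$ for some pair $(w',e)$. Hence

$$\max u_w^t\le2^t\,(1+|x_w^*-x_w|)^{-k-1}\min_{[e]}u_{w'}^{\,t}.$$

For a fixed pair $(w',e)$, the middle factor has bounded sum over the corresponding $w$, because their unit cubes are distinct modulo $b^n\mathbb Z^k$. This proves (4.2). ∎

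By Lemma 2, $\int U_n^t$ is comparable to $b^{-kn}Z_n(t)$ for each fixed $t$. By (4.1), $Z_n$ is submultiplicative. The limit (2.3) therefore exists, and

$$k+P(t)=\lim_n\frac1n\log_bZ_n(t)=\inf_n\frac1n\log_bZ_n(t).\tag{4.3}$$

It follows that $P$ is convex and nonincreasing. Also $-k\le P\le0$, since $1\le Z_n\le b^{kn}$.

Jensen's inequality gives $P(t)\ge t\int\log_bu$. This integral is finite for a nonzero trigonometric polynomial, so $P(0+)=0$. Finally, since $V$ lies in no hyperplane, $u=1$ at only finitely many points of the torus. Thus $\lim_{t\to\infty}Z_n(t)\le C$, and (4.3) gives $P(\infty)=-k$.

### C. Construction of the Cantor Sets

**Lemma 3.** *Let $\alpha,\epsilon>0$. There is a set $\mathcal W$ of words of a common length $n_*$ such that, with $\beta=b^{n_*}$:*

*(i) $|\mathcal W|\ge\beta^{\,k-d+f(\alpha)-4\epsilon}$;*

*(ii) $u_w\ge\beta^{-\alpha-\epsilon}$ on $[w']$, for all $w,w'\in\mathcal W$;*

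*(iii) no hyperplane meets all the cubes $[w]$, $w\in\mathcal W$.*

To prove this, choose $t_0\in(0,1]$ with $P(t_0)\ge-\epsilon$, and take $K$ from Lemma 2. By Lemma 1 with $y=0$, each word $e$ of length $K$ has a continuation $\lambda_e$ with $u_{e\lambda_e}(0)>0$, and these continuations can be given a common length. By continuity, $u_{e\lambda_e}\ge c$ on some cube $\mathcal O=[0,b^{-K_1}]^k$, for all $e$.

Let $o_1,\dots,o_{2^k}$ be the words of length $K_1+2$ whose cubes occupy the corners of $\mathcal O$. No hyperplane meets all of them. Indeed, their sides are at most a quarter of the side of $\mathcal O$, so along any given direction two opposite corner cubes have disjoint projections.

By Lemma 1, for large $n$ and every word $w$ of length $n$, there are words $\lambda_{i,w}$ of a fixed length with $u_{o_i\lambda_{i,w}}\ge c$ on $[w]$. Form the blocks

$$\omega=o_i\,\lambda_{i,w}\,w\,e\,\lambda_e .$$

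They are distinct, have a common length $n'=n+O(1)$, and satisfy $[\omega]\subset\mathcal O$. By (4.1),

$$u_\omega\ge c_\omega:=c^2\min_{[e]}u_w\quad\text{on }\mathcal O.$$

Discard the blocks with $c_\omega=0$. For $t\ge t_0$, Eqs. (4.2) and (4.3) give

$$\log_b\sum_\omega c_\omega^t\ge n'[k+P(t)]-C(1+t).$$

Fix $n$ so large that $C\le\epsilon n'$. Then

$$\frac1{n'}\log_b\sum_\omega c_\omega^t+t(\alpha+\epsilon)\ge k-d+f(\alpha)-3\epsilon\qquad\text{for all }t\ge0.\tag{4.4}$$

For $t\ge t_0$ this follows from the definition of $f$. For $t<t_0$ it follows from $c_\omega^t\ge c_\omega^{t_0}$, $P(t_0)\ge-\epsilon$ and $f\le d$.

Let $\mathcal W$ consist of the concatenations $\omega_1\cdots\omega_M$ with $\prod_jc_{\omega_j}\ge b^{-(\alpha+\epsilon)n'M}$. By Cramér's theorem for a half-line [15], as $M\to\infty$ the quantity $(n'M)^{-1}\log_b|\mathcal W|$ tends to the infimum over $t\ge0$ of the left side of (4.4). This gives (i) for large $M$.

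Property (ii) follows from (4.1), because every block has its cube in $\mathcal O$. Since $c_\omega$ does not depend on $i$, each corner cube $[o_i]$ contains a cube of $\mathcal W$. This gives (iii). ∎

## V. SLICING PROPERTY OF SUBSPACES THROUGH THE ORIGIN

This section shows that almost every subspace meets the periodic repetition of such a Cantor set with the expected frequency. The idea is to freeze the direction on a coarser scale and then apply Kaufman's averaging argument [13]. Such linearizations go back to Refs. [16], and the summation of $L^1$ increments is also the strategy of the recent projection theorems [17]. Yu [18] treated radial projections of missing-digit measures under an additional Fourier hypothesis, which is not needed here.

For a $(k-d)\times d$ matrix $B$, write $x_B(\eta)=(\eta,B\eta)$. In this section a *level-$n$ cube* is a half-open cube of the grid $\beta^{-n}\mathbb Z^k$, or of $\beta^{-n}\mathbb Z^d$.

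Let $\mathcal W$ satisfy (iii), and put $\kappa=\beta^k/|\mathcal W|$. Let $g$ be the $\mathbb Z^k$-periodic function equal to $\kappa$ on the level-1 cubes of $\mathcal W$ and to 0 on the others, so that $g$ has mean 1. For an integer $L$, set

$$G_n(x)=\prod_{L\le j<n}g(\beta^jx),$$

with $G_n=1$ for $n\le L$.

**Lemma 4.** *Suppose $\kappa<\beta^d$, and let $\Omega\subset\mathbb R^d$ be a cube of some level with $0\notin\overline\Omega$. For almost every $B$ there are $L$ and $c>0$ such that, for all large $n$,*

$$\big|\{\eta\in\Omega:\ G_n(x_B(\eta))>0,\ \ S(\beta^Lx_B(\eta))\ge c\}\big|\ge c\,\kappa^{-n}.\tag{5.1}$$

It suffices to take $B$ in a cube $\mathcal B$ with integer vertices. All the points $x_B(\eta)$ then lie in a finite union $\mathcal K$ of level-0 cubes. Since $\eta$ stays away from 0, the vector $B\eta$ has bounded density when $B$ is uniform in $\mathcal B$. Therefore

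$$\int_{\mathcal B}\int_\Omega\phi(x_B(\eta))\,d\eta\,dB\le C\int_{\mathcal K}\phi\,dx\qquad\text{for }\phi\ge0.\tag{5.2}$$

The constants in Secs. V A and V B do not depend on $L$.

### A. Projections of One Increment

For large $n\ge L$ put $\ell=\lfloor n/(d+3)\rfloor$ and $r=n-\ell$. Then

$$G_{n+1}(x)-G_n(x)=G_r(x)\,h(\beta^rx),\qquad h(x)=[g(\beta^\ell x)-1]\prod_{\max(0,L-r)\le j<\ell}g(\beta^jx).$$

Let $H=h\mathbf 1_{[0,1)^k}$. This function is constant on level-$(\ell+1)$ cubes, is bounded by $\kappa^{\ell+1}$, and has integral zero on each level-$\ell$ cube. Also, $\int_Q|H|\le2(\kappa\beta^{-k})^i$ for every level-$i$ cube $Q$, $i\ge0$.

Choose $\delta>0$ with $\kappa<\beta^{d-\delta}$. The last bound implies

$$\iint\frac{|H(x)H(x')|}{|x-x'|^{k-d+\delta}}\,dx\,dx'\le C.$$

The Fourier formula for Riesz energies [13] then gives $\int|\hat H(\xi)|^2|\xi|^{\delta-d}d\xi\le C$. The vanishing integrals give $|\hat H(\xi)|\le C|\xi|\beta^{-\ell}$. Use the second estimate for $|\xi|\le\beta^{\ell/(k+2)}$ and the first elsewhere. This yields

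$$\int|\hat H(\xi)|^2|\xi|^{-d}\,d\xi\le C\beta^{-3\sigma\ell}\tag{5.3}$$

for a fixed $\sigma\in(0,1/3]$.

Define the projection $\Pi_BH(y)=\int H(\eta,y+B\eta)\,d\eta$, $y\in\mathbb R^{k-d}$. It is supported in $|y|\le C$, and its Fourier transform at $\xi''$ is $\hat H(-B^T\xi'',\xi'')$. For $B$ uniform in $\mathcal B$, the vector $B^T\xi''$ has length at most $C|\xi''|$ and density at most $C|\xi''|^{-d}$. The Cauchy–Schwarz inequality, Plancherel's theorem and (5.3) therefore give

$$\int_{\mathcal B}\|\Pi_BH\|_1^2\,dB\le C\beta^{-3\sigma\ell}.$$

Consequently, the set $\mathcal G=\{B\in\mathcal B:\|\Pi_BH\|_1\le\beta^{-\sigma\ell}\}$ satisfies

$$|\mathcal B\setminus\mathcal G|\le C\beta^{-\sigma\ell}.\tag{5.4}$$

### B. Convergence on the Slices

For a finite union $E\subset\mathcal K$ of cubes, put

$$X_n^E(B)=\int_\Omega(\mathbf 1_EG_n)(x_B(\eta))\,d\eta.$$

Let $n$ be so large that $E$ and $\Omega$ are unions of level-$r$ cubes. Label the level-$r$ cubes of $\mathcal K$ lying above $\Omega$ by their corners $\beta^{-r}z$, with $z=(z',z'')\in\mathbb Z^d\times\mathbb Z^{k-d}$. Rescaling each of them to unit size gives

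$$|X_{n+1}^E-X_n^E|\le\Delta_n(B):=\beta^{-rd}\sum_zG_r(\beta^{-r}z)\,|\Pi_BH(Bz'-z'')|.\tag{5.5}$$

Partition $\mathcal B$ into cubes $\Gamma$ of side $\beta^{-r}$. In each $\Gamma$ that meets $\mathcal G$, choose $B_\Gamma\in\Gamma\cap\mathcal G$. For $B\in\Gamma$, the values $H(\eta,y+B\eta)$ and $H(\eta,y+B_\Gamma\eta)$ agree unless the second point lies in a set $T$. This set is the $C\beta^{-r}$-neighborhood of the faces of the level-$(\ell+1)$ cubes in $[0,1)^k$, so $|T|\le C\beta^{\ell-r}$. Hence

$$|\Pi_BH|\le\Psi_\Gamma:=|\Pi_{B_\Gamma}H|+2\kappa^{\ell+1}\Pi_{B_\Gamma}\mathbf 1_T\qquad(B\in\Gamma).$$

Since $\kappa^\ell\beta^{\ell-r}\le\beta^{(d+2)\ell-n}\le\beta^{-\ell}$, it follows that $\|\Psi_\Gamma\|_1\le C\beta^{-\sigma\ell}$.

Now $|z'|$ is comparable to $\beta^r$. For $B$ uniform in $\Gamma$, the vector $Bz'$ therefore has bounded density. In effect, the fine digits of $B$ supply the random translation that was missing in Sec. III. Thus

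$$\int_\Gamma|\Pi_BH(Bz'-z'')|\,dB\le C|\Gamma|\,\beta^{-\sigma\ell}.$$

This integral vanishes unless $|Bz'-z''|\le C$ throughout $\Gamma$. For a fixed $z$, the cubes $\Gamma$ with this property have total volume at most $C\beta^{-r(k-d)}$. Summing over $\Gamma$ and $z$,

$$\int_{\mathcal G}\Delta_n\,dB\le C\beta^{-\sigma\ell}\,\beta^{-rk}\sum_zG_r(\beta^{-r}z)\le C\beta^{-\sigma\ell},$$

because $G_r$ has mean 1. Together with (5.4), this gives

$$\big|\{B\in\mathcal B:\Delta_n(B)>\beta^{-\sigma\ell/2}\}\big|\le C\beta^{-\sigma\ell/2}.\tag{5.6}$$

These bounds are summable in $n$. For each large $L$ and almost every $B$, the Borel–Cantelli lemma thus shows that all the limits $X^E=\lim_nX_n^E$ exist. Moreover, $X_L^{\mathcal K}=|\Omega|$. Summing (5.6) over $n\ge L$ shows that

$$X^{\mathcal K}\ge|\Omega|/2\tag{5.7}$$

outside a set of $B$ whose measure tends to zero as $L\to\infty$.

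### C. Removal of the Zeros

Fix $L$, and let $\mathcal N$ be the zero set of $S(\beta^Lx)$ in $\overline{\mathcal K}$. Let $E_l$ be the union of the level-$l$ cubes of $\mathcal K$ whose closures meet $\mathcal N$. The claim is that

$$\int_{E_l}G_l\,dx\to0\qquad(l\to\infty).\tag{5.8}$$

Let $\rho$ be the weak limit of $\mathbf 1_{\mathcal K}G_n\,dx$. It is a finite sum of copies of the uniform self-similar measure with digits $\mathcal W$. The integral in (5.8) is at most the $\rho$-measure of the closed $\sqrt k\beta^{-l}$-neighborhood of $\mathcal N$, so it suffices to show that $\rho(\mathcal N)=0$.

The function $S$ is real analytic and not identically zero. At each of its zeros, some partial derivative (possibly of order zero) vanishes and has nonzero gradient. Hence $\mathcal N$ is covered by countably many compact pieces of smooth hypersurfaces.

By (iii) and compactness, there is $\epsilon_0>0$ such that every hyperplane is at distance more than $\epsilon_0$ from some $[w]$, $w\in\mathcal W$. Inside any sufficiently small cube, a given piece lies within $\epsilon_0$ side lengths of a hyperplane. It therefore misses the closure of at least one of the $|\mathcal W|$ subcubes selected at the next level. The mass of the cubes whose closures meet the piece thus shrinks by a factor $1-1/|\mathcal W|$ at each level. This proves $\rho(\mathcal N)=0$, and with it (5.8).

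By (5.2) and Fatou's lemma, $\int_{\mathcal B}X^{E_l}dB\le C\int_{E_l}G_l\to0$. The sets $E_l$ decrease, so $X^{E_l}\to0$ almost everywhere. For almost every $B$ satisfying (5.7), it follows that $X^{\mathcal K\setminus E_l}>0$ for some $l$.

On $\mathcal K\setminus E_l$ the function $S(\beta^Lx)$ has a positive lower bound. Since $G_n\le\kappa^n$, this gives (5.1). Letting $L\to\infty$ covers almost every $B$, and Lemma 4 is proved. ∎

## VI. GENERAL DIFFRACTION PROBLEM

For almost every $A$ the upper $d\times d$ block $A'$ is invertible. Then $Aq=x_B(A'q)$, where $B=A''A'^{-1}$ and $A''$ is the lower block. The theorem is unaffected by a linear change of $q$. It is therefore enough to prove it for $I(q)=S(x_B(q))$ and almost every $B$.

### A. Upper Bounds

It suffices to consider $R=b^n$ and a countable family of annuli $\Omega$. Let

$$T_n(t)=\sum_Q\sup_QI^t,$$

the sum being over the unit lattice cubes that meet $b^n\Omega$. Let $U_n^*(x)$ be the maximum of $U_n$ within distance $Cb^{-n}$ of $x$. By (2.1) and $S\le1$,

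$$T_n(t)\le b^{nd}\int_{\Omega'}U_n^*(x_B(\eta))^t\,d\eta,$$

where $\Omega'$ is a slightly larger annulus. Inequality (5.2) holds for annuli as well, so

$$\int_{\mathcal B}T_n(t)\,dB\le Cb^{nd}\int_{\mathcal K}(U_n^*)^t\,dx\le Cb^{n(d-k)}Z_n(t).\tag{6.1}$$

By (4.3) and the Borel–Cantelli lemma, almost every $B$ satisfies

$$T_n(t)\le b^{n[d+P(t)+o(1)]}$$

for all rational $t>0$. This extends to all $t>0$, because $T_n$ is monotone in $t$ and $P$ is continuous.

The three upper bounds follow:

- The inequality $\sup I\le T_n(t_c)^{1/t_c}$ gives (2.4).
- Markov's inequality, optimized over $t$, gives (2.5).
- The integral in (2.6) is at most $T_n(t)$, and $T_n(t)\le T_n(t_c)^{t/t_c}$ for $t\ge t_c$.

### B. Lower Bounds

Let $\alpha>\gamma$. The expression $d+P(t)+t\alpha$ is at least $t(\alpha-\gamma)$, and tends to $d$ as $t\to0$. Hence $f(\alpha)>0$. For $4\epsilon<f(\alpha)$, Lemma 3 provides a set $\mathcal W$ with

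$$\kappa\le\beta^{\,d-f(\alpha)+4\epsilon}<\beta^d,$$

so Lemma 4 applies.

Let $\Omega$ be a cube as in that lemma, and let $\eta$ belong to the set in (5.1), with $n+1$ in place of $n$. Put $x=x_B(\eta)$. For $L\le j<n$, the fractional part of $\beta^jx$ lies in $[ww']$ for some $w,w'\in\mathcal W$. By (2.1) and property (ii),

$$I(\beta^n\eta)=S(\beta^Lx)\prod_{j=L}^{n-1}U_{n_*}(\beta^jx)\ge c\,\beta^{-(\alpha+\epsilon)n}.$$

The corresponding momenta $q=\beta^n\eta$ fill a volume of at least

$$c\,\beta^{nd}\kappa^{-n}\ge c\,\beta^{n[f(\alpha)-4\epsilon]}.$$

For almost every $B$ this holds simultaneously for all rational $\alpha$ and $\epsilon$ and all such cubes.

Now let $\Omega$ be any open set as in the theorem. By compactness, there is a finite family of these cubes such that each dilate $\theta\Omega$, $1\le\theta\le\beta$, contains one of them. The estimate therefore extends to $R\Omega$ for all large real $R$. Since $f$ is concave, it is continuous on $(\gamma,\infty)$. Letting $\epsilon\to0$, with the rational exponent tending to $\alpha$ from below, proves the lower bound in (2.5). Letting $\alpha\downarrow\gamma$ proves it in (2.4).

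By (2.5), the lower exponent in (2.6) is at least $\sup_{\alpha>\gamma}[f(\alpha)-t\alpha]$. Since $f>0$ there, this is at least $-t\gamma$, which settles the case $t\ge t_c$.

For $t<t_c$, let $-\alpha_t$ be a subgradient of $P$ at $t$. Because $d+P(t)\ge-t\gamma$ and $d+P(t_c)=-t_c\gamma$, the chord of $P$ over $[t,t_c]$ has slope at most $-\gamma$. Hence $\alpha_t\ge\gamma$. As $f$ is nondecreasing, the supremum is at least

$$f(\alpha_t)-t\alpha_t=d+P(t).$$

This completes the proof of the theorem. ∎

## VII. FURTHER PROPERTIES OF THE SPECTRUM

### A. Fourier Spectrum and Freezing

For $0<\theta\le1$, Fraser's Fourier spectrum [19] is

$$\dim_F^\theta\mu=\sup\Big\{s:\int|\hat\mu(q)|^{2/\theta}|q|^{s/\theta-d}\,dq<\infty\Big\}.$$

Summing (2.6) over annuli gives, for almost every $A$,

$$\dim_F^\theta\mu_A=\begin{cases}\gamma+d\theta,&\theta\le1/t_c,\\ -\theta P(1/\theta),&\theta\ge1/t_c.\end{cases}\tag{7.1}$$

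Beyond the order $t_c$, the moments grow as if only the highest peak contributed. The average over $A$ is then no longer a guide to an individual sample. This is the freezing familiar from the random energy model [20], occurring here in a deterministic object with finitely many parameters.

### B. Explicit Bounds

For the rest of this section consider free translations, with $N=k+1$ maps. Put

$$D=-\log_b\sum_vp_v^2,\qquad W_j=\int_{[0,1]^k}u^j\,dx.$$

For equal weights, $D=\log_bN$ is the similarity dimension.

Let $j\le b-1$ be a positive integer. The frequencies of $U_n^j$ have the form $\sum_{l<n}b^lz_l$, with $z_l\in\mathbb Z^k$ and $|z_l|_\infty\le j$. Unless all $z_l$ vanish, such a sum has sup-norm at least 1. Hence $P(j)=\log_bW_j$.

The multinomial expansion gives $W_j\le j!\,(\sum_vp_v^2)^j$, so

$$\gamma\ge-\frac{d+\log_bW_j}{j}\ge D-\frac{d+\log_bj!}{j}.\tag{7.2}$$

For example, take a planar carpet of eight equal pieces with $b=3$, and displace the pieces in a typical way. Then $W_2=120/8^4$, and $\gamma\ge\frac12\log_3(512/135)>0.6$. For the undisplaced carpet the peaks do not decay at all.

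The bounds (7.2) hold for the Fourier dimension of almost every $\mu_A$ even when $b\ge j+1$ is *not* an integer. Indeed, the frequency gap persists. Integrating against a nonnegative majorant whose Fourier transform is supported in $(-1,1)^k$ shows that $U_n^j$ has integral at most $CW_j^n$ on every unit cube. Since its frequencies are $O(b^n)$, the function $(U_n^*)^j$ is bounded by $C$ times the convolution of $U_n^j$ with $b^{nk}(1+b^n|x|)^{-k-1}$. Thus $\int_{\mathcal K}(U_n^*)^j\le CW_j^n$, and the first inequality in (6.1) and the Borel–Cantelli lemma give the claim.

### C. Many Maps

For equal weights and fixed $d$, let the integer $b$ tend to infinity, with $N/\ln b\to\infty$. Then

$$\gamma=D-\frac{\ln(d\ln b)+o(1)}{\ln b}.\tag{7.3}$$

To see this, put $h=d\ln b$ and $\chi(t)=t\ln N+P(t)\ln b$. Then

$$\gamma\ln b=\ln N-\inf_{t>0}\frac{h+\chi(t)}{t},$$

and it must be shown that the infimum is $\ln h+o(1)$.

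The number $N^{2j}W_j$ counts the pairs of $j$-tuples of $N$ symbols that are rearrangements of each other. It therefore lies between $j!\,(N-j)^j$ and $j!\,N^j$. Consequently

$$\chi(j)/j=(\ln j!)/j+o(1)$$

uniformly for integers $1\le j\le j_0=\lceil eh\rceil$. By Stirling's formula, the choice $t=\lceil h\rceil$ gives the value $\ln h+o(1)$.

For the reverse inequality, note that $\chi$ is convex with $\chi(0+)=0$, so $\chi(t)/t$ is nondecreasing. Also $(\ln j!)/j\ge\ln j-1$. There are three ranges.

- For $t\ge j_0$, the quotient is at least $\chi(j_0)/j_0\ge\ln h-o(1)$.
- For $\sqrt h\le t\le j_0$, it is at least $h/t+\ln t-1-o(1)\ge\ln h-o(1)$.
- For $t\le\sqrt h$, convexity together with $\chi(1)=0$ and $\chi(2)\le\ln2$ gives $\chi\ge-\ln2$. The quotient is then at least $(h-\ln2)/\sqrt h$, which exceeds $\ln h$ for large $h$.

This proves (7.3). Taking $N=\lfloor b^{D_0}\rfloor$ with any $0<D_0<d$ produces singular self-similar measures whose Fourier dimension approaches their similarity dimension, with the precise deficit displayed in (7.3).

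## VIII. ONE EXPONENT OR MANY?

The relation to the self-affinity of Ref. [1] can now be made precise. Consider free translations with $D\le d$. Since $P(1)=-D\ge-d$, whereas $P(t_c)<-d$, one has $t_c>1$. Therefore

$$\tau(1)=d-D.$$

The exponent $D-d$ of Ref. [1] thus reappears as $-\tau(1)$. The mean intensity in any window $R\Omega$ is $R^{-D+o(1)}$ for a single typical sample, in agreement with Refs. [3,4]. No ensemble average is required.

This exponent does not, however, govern the peaks. By convexity $-P(t_c)/t_c\le-P(1)$, and so

$$0<\gamma\le D-d/t_c<D.$$

The highest peaks in every window exceed the mean by a positive power of the momentum transfer. A spectrum with a single exponent would have $\tau(t)=d-Dt$, whereas in fact $\tau(t)=-\gamma t$ for large $t$. The spectrum is therefore multifractal, and $D$ fixes only one point of the curve $\tau$.

## IX. CONCLUSIONS

For self-similar scatterers with contraction $1/b$ and typical translations, the approximate self-affinity of the diffraction spectrum has been replaced by the exact laws (2.4)–(2.6). They determine the Fourier dimension, previously known to be positive, together with the full Fourier spectrum. They also apply to typical sections of the patterns of standard lattice fractals.

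Three limitations remain. The theorem concerns almost every translation and does not exhibit a particular one. For noninteger $b$, only the one-sided bound (7.2) has been proved. Unequal contraction ratios, and translations redrawn at every iteration, have not been treated.
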